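\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Surfaces of constant principal-curvatures ratio:\\
a Weierstrass representation and complete examples\\ of any finite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a Weierstrass-type representation for surfaces with a constant negative ratio of principal curvatures and, more generally, for all uniformly elliptic Weingarten surfaces of minimal type. For every such relation, we construct discs with any prescribed Gauss map, complete surfaces of finite total curvature with any genus and any number of ends, and embedded triply periodic surfaces. The complete surfaces approximate any given disc. As a consequence, every minimal disc, with or without flat points, can be deformed through all negative ratios with its Gauss map fixed. The proofs combine quasiconformal maps, approximation on Riemann surfaces, and a fixed point argument.
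\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

We give a Weierstrass-type representation of surfaces with a constant negative ratio of principal curvatures (\emph{CRPC surfaces}) and use it to construct them in the large. The results hold for every negative ratio, and in fact for every uniformly elliptic Weingarten relation of minimal type.

The ratio $a=-1$ gives minimal surfaces. For a general $a<0$, the asymptotic curves meet at the constant angle $\gamma$ with $a=-\cot^2(\gamma/2)$. This makes CRPC surfaces the reference shapes for gridshells with identical joints \cite{WP,YSP}. Both geometers and designers would like to know whether they are as plentiful as minimal surfaces. The search in special classes suggests the opposite: for $a\ne-1$ there are no ruled CRPC surfaces, and all channel ones are rotational \cite{YSP}. Numerical experiments \cite{WP}, on the other hand, suggest that the right angle on a minimal surface can always be changed to another one while keeping the topology of the asymptotic net. This question is stated in \cite{SY}, together with the conjecture that a minimal surface with flat points lies in a continuous family of twice differentiable CRPC surfaces, if the boundary is allowed to move.

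Our starting point is that the Codazzi equations of such a surface say that one section $\Psi$ of a line bundle is holomorphic. Its modulus encodes the curvature, and its argument encodes the principal directions. The surface is recovered from $\Psi$ and the Gauss map by one integration (Theorem~\ref{thm-rep}). The complex structure in which $\Psi$ is holomorphic depends on $\Psi$ itself, so the representation is not in closed form. However, this structure ranges over a compact set. We can thus fix it, apply classical function theory, and then find a fixed point. This leads to three results.
\begin{itemize}
\item Every holomorphic map of a disc to the sphere is the Gauss map of a solution. The solution is determined by its curvature along the boundary and one principal direction (Theorem~\ref{thm-disc}). This proves the above conjecture for discs, the class of surfaces considered in \cite{SY}, and for the whole range $a<0$ (Corollary~\ref{cor-deform}).
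\item Every compact Riemann surface with finitely many punctures carries a complete immersed solution of finite total curvature. Such solutions approximate any given disc (Theorem~\ref{thm-complete}). This is the main result.
\item There is an embedded triply periodic solution with the Gauss map of the Schwarz P surface (Theorem~\ref{thm-periodic}).
\end{itemize}

\subsection{Previous work}

\textbf{CRPC surfaces.} For $a\neq-1$, the Euclidean examples known in closed form are rotational \cite{Hopf} or helical \cite{helical}. Yorov, Skopenkov, and Pottmann \cite{YSP} classified several special classes, mostly in isotropic geometry. Skopenkov and Yorov \cite{SY} showed that an analytic minimal graph without flat points can be deformed, with fixed boundary, to all ratios close enough to $-1$. They also showed that flat points obstruct analytic deformations. Our deformation fixes the Gauss map instead of the boundary.

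\textbf{Weingarten surfaces of minimal type.} Rotational examples were studied by Sa Earp and Toubiana \cite{ST} and by Fern\'andez and Mira \cite{FM}. Barbieri, G\'alvez, Lian, and Zhang \cite{BGLZ} described embedded ends of finite total curvature, and Benedetti \cite{Ben} treated the exterior Dirichlet problem. Espinar and Mesa \cite{EM} extended the Jorge--Meeks formula and Schoen's characterization of the catenoid. Both \cite{BGLZ} and \cite{EM} name the lack of a Weierstrass representation as a main difficulty of the theory, and \cite{BGLZ} lists the construction of new complete examples among its goals. For CRPC surfaces with $a\ne-1$, as for a general relation, we know of no earlier complete example of finite total curvature besides the rotational ones, and of no triply periodic one. A different holomorphic object on Weingarten surfaces, a quadratic differential, was found by Bryant \cite{Bryant}; see also \cite{AEG}.

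\textbf{Minimal surfaces and methods.} For minimal surfaces, Theorem~\ref{thm-complete} is known in stronger forms; see Pirola \cite{Pirola}, L\'opez \cite{Lopez}, and Alarc\'on and L\'opez \cite{AL}. From that theory we borrow the idea of closing periods by approximation along loops, and from Gromov \cite{Gromov} the convex integration on a loop. Freezing a Beltrami coefficient and applying Schauder's theorem goes back to Bers and Nirenberg \cite{BN}. Comparing two surfaces with the same Gauss map by counting indices is in the tradition of Hopf \cite{Hopf} and Alexandrov \cite{Alex}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Weingarten surfaces of minimal type}

Throughout, $f\colon[0,\infty)\to\R$ is continuous, smooth on $(0,\infty)$, and satisfies
\begin{equation}\label{eq-f}
f(0)=0,\qquad 1/\Lambda\le -f'\le\Lambda
\end{equation}
for some constant $\Lambda$. A \emph{surface} is a connected non-planar $C^2$ immersion $X$ into $\R^3$ with a unit normal field $N$. We allow homeomorphic changes of parameters. The principal curvatures $\kappa_1\ge\kappa_2$ are defined by $dN=\kappa_j\,dX$ on the principal directions $e_j$. An \emph{$f$-surface} is a surface with $\kappa_2=f(\kappa_1)$ everywhere. For $f(\kappa)=a\kappa$ with $a<0$, these are the CRPC surfaces with \emph{flat points} $\kappa_1=\kappa_2=0$ allowed.

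Away from the flat points, an $f$-surface is smooth by elliptic regularity and has negative Gaussian curvature. Any compact piece lies in the convex hull of its boundary. The Gauss map $N$ has dilatation at most $\Lambda$. By Sto\"{\i}low's theorem, it is therefore holomorphic for a unique complex structure on the domain, and we always use this structure. We say that surfaces \emph{converge} if the maps $X$, the normals, and the shape operators converge uniformly.

For $\kappa>0$ put $r_1=1/\kappa$, $r_2=1/f(\kappa)$, and
\begin{equation}\label{eq-functions}
u=\int_1^\kappa\frac{2\sqrt{-f'(s)}}{s-f(s)}\,ds,\quad
\lambda=\sqrt{-\frac{r_2'}{r_1'}},\quad
k=\frac{1-\lambda}{1+\lambda},\quad
\alpha=\frac{r_1+r_2}{2},\quad b=\frac{r_1-r_2}{2}.
\end{equation}
By \eqref{eq-f}, $\kappa u'(\kappa)$ lies between two positive constants. Hence $\kappa\mapsto\rho=e^{u}$ is an increasing diffeomorphism of $(0,\infty)$, and we regard $k,\alpha,b$ as functions of $\rho$. The function $b$ is strictly decreasing, and $b(\rho)\le C\rho^{-C}$ for $\rho\le1$. Since $\Lambda^{-3}\le\lambda^2\le\Lambda^3$ and $|d\alpha/db|=|1-\lambda^2|/(1+\lambda^2)$, there are constants $k_0,t<1$, depending only on $\Lambda$, such that
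\begin{equation}\label{eq-t}
|k|\le k_0,\qquad |\alpha(\rho_1)-\alpha(\rho_2)|\le t\,|b(\rho_1)-b(\rho_2)|,\qquad |\alpha|\le tb.
\end{equation}

\subsection{Holomorphic sections}

Let $M$ be a Riemann surface and $N\colon M\to S^2$ a non-constant holomorphic map. In its \emph{ramification divisor} $R$, a point of local degree $m+1$ has multiplicity $m$. Let $L$ be the tensor square of the complex line bundle $N^*TS^2$, with the metric and the connection $\nabla$ induced from the sphere. A unit vector of $L$ is the square $e^2$ of a unit tangent vector defined up to sign. Thus it encodes a tangent line.

For a local unit section $\epsilon$ of $N^*TS^2$, write $dN=\phi\,\epsilon$ and $\nabla\epsilon=i\varpi\,\epsilon$. Then $d\varpi=-N^*dA$, where $dA$ is the area form of $S^2$. For a section $\Psi=\psi\epsilon^2$, the expressions
$$\Psi\,\overline{dN}:=\psi\bar\phi\,\epsilon,\qquad \Psi\,\overline{dN}/dN:=\psi\bar\phi/\phi$$
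do not depend on $\epsilon$. The first one is an $\R^3$-valued $1$-form, and the second one is a Beltrami differential.

Let $\cB$ be the set of measurable Beltrami differentials $\mu$ on $M$ with $|\mu|\le k_0$. Each $\mu$ defines another complex structure on $M$. On a closed coordinate disc $U\cong\oD$, it has a \emph{normalized coordinate} $z^\mu\colon U\to\oD$, the quasiconformal solution of the Beltrami equation fixing $0$ and $1$. We write $\mu_i\to\mu$ if $z^{\mu_i}\to z^\mu$ uniformly on each such disc. Recall the following facts \cite[Chapters 3 and 5]{AIM}. The maps $z^\mu$ and their inverses are uniformly H\"older and bounded in $W^{1,p}$ for some $p>2$. Convergence almost everywhere implies $\mu_i\to\mu$. If $M$ is compact or is the closed disc, then $\cB$ is a compact metrizable space in this topology, and we always use this topology on $\cB$.

A section $\Psi$ of class $W^{1,2}_{\rm loc}$ is \emph{$\mu$-holomorphic} if $\nabla\Psi$ has type $(1,0)$ for $\mu$. On $U$, such sections are exactly
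\begin{equation}\label{eq-frame}
\Psi=F(z^\mu)\,e^{h}\epsilon^2,\qquad F\text{ holomorphic},
\end{equation}
where $h$ is the Cauchy transform of $-2i\varpi^{0,1}$ in the coordinate $z^\mu$. In this coordinate, the form $\varpi$ is bounded in $L^p$. It converges weakly in $L^p$ when $\mu_i\to\mu$ and $N_i\to N$ uniformly near $U$. The Cauchy transform is a compact operator from $L^p$ to a H\"older space. Hence \emph{the functions $h$ are uniformly H\"older on $U$ and depend continuously on $(\mu,N)$ in the uniform norm}.

If $\psi=e^{v+i\theta}$ and $*$ is the Hodge star of $\mu$, then $\Psi$ is $\mu$-holomorphic exactly when $*dv=d\theta+2\varpi$. Thus a $\mu$-meromorphic section with divisor $B$ satisfies
\begin{equation}\label{eq-poisson}
d*d\log|\Psi|=2\pi B-2N^*dA .
\end{equation}
If $M$ is compact and $\deg B=4\deg N$, the right side has total mass zero, so \eqref{eq-poisson} is solvable. We get a \emph{multivalued} $\mu$-meromorphic section with divisor $B$ and single-valued modulus. It is unique up to a constant factor, and its monodromy is a unitary character of $H_1(M)$.

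\begin{lemma}\label{l-fixed}
Let $M$ be compact or the closed disc, and let $\Xi$ be a closed ball in a Euclidean space. Suppose that a map $(\mu,\xi)\mapsto(\mu',\xi')$ of $\cB\times\Xi$ to itself takes convergent sequences to sequences in which $\xi'$ converges and $\mu'$ converges almost everywhere, to the image of the limit. Then it has a fixed point. The same holds with $\cB$ replaced by its subset invariant under a finite group of conformal or anticonformal maps.
\end{lemma}

\begin{proof}
The set $\cB$ is closed and convex in $L^2$. By the facts above, the map is continuous in the $L^2$ topology and its image is compact in that topology. Apply Schauder's theorem.
\end{proof}

\section{The representation}\label{sec-rep}

For a continuous section $\Psi$ of $L$, put
\begin{equation}\label{eq-rep}
\mu_\Psi=k(|\Psi|)\,\frac{\Psi}{|\Psi|}\,\frac{\overline{dN}}{dN},\qquad
\Theta_\Psi=\alpha(|\Psi|)\,dN+b(|\Psi|)\,\frac{\Psi}{|\Psi|}\,\overline{dN}.
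\end{equation}
We set $\mu_\Psi=0$ where $\Psi=0$ or $dN=0$. Call $\Psi$ \emph{$f$-holomorphic} if it is $\mu_\Psi$-holomorphic. Such a section is H\"older continuous by \eqref{eq-frame}. By Schauder estimates, it is then smooth wherever $\Psi\ne0$ and $dN\ne0$.

\begin{theorem}\label{thm-rep}
Let $\Psi$ be an $f$-holomorphic section with zero divisor $R$. Then $\Theta_\Psi$ is locally exact, and $X=\int\Theta_\Psi$ is an $f$-surface with the Gauss map $N$. Its flat points are the points of $R$, and at the other points
\begin{equation}\label{eq-psi}
\Psi=e^{u(\kappa_1)}e_1^2 .
\end{equation}
Conversely, every $f$-surface is obtained in this way.
\end{theorem}

\begin{example}
For the ratio $a=-\cot^2(\gamma/2)$, we get $\lambda=\tan(\gamma/2)$ and $\Psi=\kappa_1^{\sin\gamma}e_1^2$. The structure $\mu_\Psi$ is the one in which both the principal and the asymptotic directions are orthogonal. The formula for the surface becomes
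$$X=\frac1{1+\cos\gamma}\int|\Psi|^{-1/\sin\gamma}\Big(\cos\gamma\,dN+\frac{\Psi}{|\Psi|}\,\overline{dN}\Big).$$
For $\gamma=\pi/2$ we have $\mu_\Psi=0$, and this is the classical Weierstrass formula.
\end{example}

We need two lemmas. The first one handles the regular points, and the second one both the flat points and the ends.

\begin{lemma}\label{l-codazzi}
Let $N$ be unramified and $\Psi$ be smooth and without zeros. Then $\Theta_\Psi$ is closed if and only if $\Psi$ is $f$-holomorphic.
\end{lemma}

\begin{proof}
Locally write $\Psi=e^{u(\kappa)}e_1^2$, $e_2=ie_1$, $dN=\omega_1e_1+\omega_2e_2$, and $\omega=\langle de_1,e_2\rangle$. Then $\Theta_\Psi=r_1\omega_1e_1+r_2\omega_2e_2$. The structure equations of the sphere give
$$d(\omega_1e_1)=-d(\omega_2e_2)=(\omega\wedge\omega_2)\,e_1+(\omega\wedge\omega_1)\,e_2.$$
So $d\Theta_\Psi=0$ means that
$$dr_1\wedge\omega_1+(r_1-r_2)\,\omega\wedge\omega_2=0,\qquad dr_2\wedge\omega_2+(r_1-r_2)\,\omega\wedge\omega_1=0 .$$
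If $d\kappa=p_1\omega_1+p_2\omega_2$, this is equivalent to
$$(r_1-r_2)\,\omega=r_1'p_2\,\omega_1+r_2'p_1\,\omega_2=\sqrt{-r_1'r_2'}\,\big(\lambda p_1\omega_2-\lambda^{-1}p_2\omega_1\big).$$
By \eqref{eq-rep}, the form $\omega_1+i\lambda\omega_2$ has type $(1,0)$ for $\mu_\Psi$. Thus $*\omega_1=\lambda\omega_2$ and $*\omega_2=-\lambda^{-1}\omega_1$, and the last bracket is $*d\kappa$. Since $2\sqrt{-r_1'r_2'}/(r_1-r_2)=u'(\kappa)$, the condition reads $2\omega=*du$. This says that $\nabla\Psi=(du+2i\omega)\Psi$ has type $(1,0)$.
\end{proof}

\begin{lemma}\label{l-local}
Let $\zeta$ be a coordinate in a disc $U$ centered at a point $q$ of multiplicity $m\ge0$ in $R$. Assume that $N$ has no other ramification points in $U$ and that $\langle N,n_0\rangle\ge1/2$ in $U$ for a unit vector $n_0$. Let $\Theta=\alpha_0\,dN+\beta\,\overline{dN}$ be a smooth closed form on $U\setminus\{q\}$, where $\alpha_0$ is a real function and $\beta$ is a section of $L$ with
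$$|\alpha_0|\le t|\beta|,\qquad 0<|\beta|\le C|\zeta|^{-C}.$$
Let $\nu$ be the winding number of $\beta$ around $q$. Denote by $\Theta^\top$ the projection of $\Theta$ to the plane $T_{n_0}S^2\cong\C$. Then there is a quasiconformal coordinate $y$ vanishing at $q$ such that $\overline{\Theta^\top}=G(y)\,dy$, where $G$ is meromorphic and has order $m-\nu$ at $0$.
\end{lemma}

\begin{proof}
At each point, $\Theta$ is an orientation-reversing isomorphism onto $T_NS^2$ with bounded dilatation. The projection preserves orientation and has bounded dilatation. So $\overline{\Theta^\top}$ has a Beltrami coefficient with norm less than $1$. Let $y$ be a homeomorphic solution of the corresponding Beltrami equation with $y(q)=0$. It is a diffeomorphism outside $q$, and $\overline{\Theta^\top}=G\,dy$ with $G\neq0$. Since the form is closed, $G$ is holomorphic in $y$.

Near $q$, the integral of $|G|^2$ in the $y$-plane over the image of $\{|\zeta|>r\}$ equals the integral of the Jacobian of the form. Hence it grows at most as a power of $1/r$. Since $y^{-1}$ is H\"older as well as $y$, the integral over $\{|y|>r\}$ also grows at most as a power of $1/r$. So $G$ has no essential singularity. Finally, evaluate $\overline{\Theta^\top}$ on the velocity $\dot c$ of a small circle around $q$. The winding number of the result is $\operatorname{ord}G+1$. Since $|\alpha_0|<|\beta|$, it also equals the winding number of $\bar\beta\,dN(\dot c)$, which is $m+1-\nu$.
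\end{proof}

If $\Psi$ is $f$-holomorphic and has a zero of order $\nu$ at $q$, then $|\Psi|\ge c|\zeta|^{C}$ near $q$ by \eqref{eq-frame}. So Lemma~\ref{l-local} applies to $\Theta_\Psi$, with this $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm-rep}]
Outside $R$, the form $\Theta_\Psi=r_1\omega_1e_1+r_2\omega_2e_2$ is closed by Lemma~\ref{l-codazzi}. Its primitives are $f$-surfaces satisfying \eqref{eq-psi}. At a point $q$ of $R$, apply Lemma~\ref{l-local} with $\nu=m$ and $n_0=N(q)=(0,0,1)$. It shows that $\Theta_\Psi^\top=dx_1+i\,dx_2$, where $(x_1,x_2)$ is a homeomorphism near $q$ and a diffeomorphism outside $q$. The vertical component of $\Theta_\Psi$ is the closed form $-(N_1dx_1+N_2dx_2)/N_3$. Its coefficients tend to $0$ at $q$, so it has a $C^1$ primitive. Since $\Psi(q)=0$, the curvatures of the graph of this primitive tend to $0$ at $q$. Hence the graph is $C^2$ and has a flat point.

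Conversely, given an $f$-surface, define $\Psi$ by \eqref{eq-psi} and put $\Psi=0$ at the flat points. This section is continuous. By Lemma~\ref{l-codazzi}, it is $\mu_\Psi$-holomorphic where it does not vanish. Rad\'o's theorem, applied to the function $F$ in \eqref{eq-frame}, shows that it is $\mu_\Psi$-holomorphic everywhere. So the flat points are isolated, and they include the points of $R$. Near a flat point, the projection of the surface to its tangent plane is bounded and injective. Lemma~\ref{l-local} then gives $\nu=m$.
\end{proof}

\begin{lemma}\label{l-end}
Let an $f$-holomorphic section have a zero of order $\nu\ge m+2$ at a point $q$ of multiplicity $m$ in $R$. If $\Theta_\Psi=dX$ in a punctured neighborhood of $q$, then $|X|\to\infty$ at $q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-local}, a projection of $X$ is conjugate to a function of $y$ with a pole of order $\nu-m-1\ge1$.
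\end{proof}

\section{Discs}\label{sec-discs}

By \emph{disc data} we mean a triple $(N,\kappa^0,l_0)$ of the following kind. The map $N$ to $S^2$ is holomorphic near $\oD$ and has no ramification points on $\partial\mathbb D$. The function $\kappa^0$ on $\partial\mathbb D$ is smooth and positive. The line $l_0$ is tangent to $S^2$ at $N(1)$.

\begin{theorem}\label{thm-disc}
For any disc data, there is an $f$-surface $X\colon\oD\to\R^3$, smooth near the boundary, with the Gauss map $N$, with $\kappa_1=\kappa^0$ on $\partial\mathbb D$, and with $e_1\parallel l_0$ at the point $1$. It is unique up to translation. Normalized by $X(1)=0$, it depends continuously on $l_0$, on $N$ in the uniform norm near $\oD$, on $\kappa^0$ in the $C^1$ norm, and on $f$ in $C^1_{\rm loc}(0,\infty)$ with $\Lambda$ fixed.
\end{theorem}

Any closed disc in the interior of an $f$-surface is a part of one of these surfaces. Indeed, enlarge it to a domain whose boundary is analytic and avoids the flat points, and apply the Riemann mapping theorem. Taking the data of a minimal surface and $f(\kappa)=a\kappa$, we get the following result.

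\begin{corollary}\label{cor-deform}
Every closed disc in the interior of a non-planar minimal surface is the member $X_{-1}$ of a continuous family of $C^2$ surfaces $X_a$, $-\infty<a<0$, with the ratio $a$ of principal curvatures. All of them have the same Gauss map and the same flat points. Their asymptotic nets depend continuously on $a$, and the singular points of the nets and their indices do not change.
\end{corollary}

The last assertion follows from \eqref{eq-psi}, because the zero divisor of $\Psi$ is always $R$. We do not claim that connections between separatrices are preserved.

We first solve the problem for a fixed complex structure and then prove uniqueness.

\begin{lemma}\label{l-linear}
For any disc data and any $\mu\in\cB$, there is a unique continuous section $\Phi_\mu$ on $\oD$ that is $\mu$-holomorphic, has zero divisor $R$, has modulus $e^{u(\kappa^0)}$ on $\partial\mathbb D$, and encodes the line $l_0$ at the point $1$. It is H\"older continuous. In the uniform norm, it depends continuously on $\mu$, on the data, and on $f$.
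\end{lemma}

\begin{proof}
In \eqref{eq-frame}, take $F=F_0e^{F_1}$, where $F_0$ is the finite Blaschke product with the zeros $z^\mu(R)$. The boundary condition prescribes the values $u(\kappa^0)-\Re h$ of $\Re F_1$, and the line $l_0$ fixes the imaginary constant. These boundary values are uniformly H\"older in the coordinate $z^\mu$. They depend continuously on everything in the uniform norm, hence also in a weaker H\"older norm. By Privalov's theorem, harmonic conjugation is bounded in H\"older norms, and the lemma follows.
\end{proof}

\begin{lemma}\label{l-unique}
There is at most one $f$-holomorphic section $\Psi$ with $\Psi=\Phi_{\mu_\Psi}$. It is smooth near $\partial\mathbb D$.
\end{lemma}

\begin{proof}
Near $\partial\mathbb D$, the function $\log|\Psi|$ solves the divergence-form equation \eqref{eq-poisson} with H\"older coefficients and smooth boundary values. Thus it is $C^{1,\delta}$ up to the boundary \cite[Section 8.11]{GT}. The same holds for $\theta$, because $d\theta=*d\log|\Psi|-2\varpi$. Iterating, we get smoothness.

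Let $\Psi_1,\Psi_2$ be two solutions, and assume that $Q=\Psi_1/\Psi_2$ is not identically $1$. This function is defined on $\oD\setminus R$. It has winding number $0$ around each point of $R$ and along $\partial\mathbb D$. Moreover, $|Q|=1$ on $\partial\mathbb D$ and $Q(1)=1$. Let us count the zeros of $Q-1$.

\emph{Zeros outside $R$.} Near such a zero, let $w=\log Q$ be the branch vanishing there, and let $z$ be a smooth $\mu_{\Psi_1}$-holomorphic coordinate. We have $dw=\nabla\Psi_1/\Psi_1-\nabla\Psi_2/\Psi_2$. The two terms have type $(1,0)$ for $\mu_{\Psi_1}$ and $\mu_{\Psi_2}$ respectively, and $|\mu_{\Psi_1}-\mu_{\Psi_2}|\le C|w|$. Hence $|w_{\bar z}|\le C|w|$. At a boundary zero, choose $z$ to be real on the boundary. There $\Re w=0$, so the extension $w(\bar z)=-\overline{w(z)}$ is Lipschitz and satisfies the same inequality. By Carleman's similarity principle \cite{Vekua}, either $w$ vanishes near the zero, or $w=z^{\ell}w_1$ with $\ell\ge1$ and $w_1$ continuous and nonzero. The first case is excluded because $\oD\setminus R$ is connected. So the zeros are isolated and have positive order.

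\emph{Points of $R$.} Put $\beta_j=b(|\Psi_j|)\Psi_j/|\Psi_j|$ and $\beta=\beta_1-\beta_2$. Since $b$ is decreasing, $\beta_1/\beta_2$ and $1/\bar Q$ lie on the same ray from $0$ and on the same side of the unit circle. Hence $\beta$ and $Q-1$ have the same zeros. On any small circle avoiding them, the winding numbers satisfy
\begin{equation}\label{eq-wind}
\operatorname{wind}\beta=\operatorname{wind}\Psi_2-\operatorname{wind}(Q-1).
\end{equation}
Let $X_1,X_2$ be the surfaces given by Theorem~\ref{thm-rep}. By \eqref{eq-t}, we have $d(X_1-X_2)=\alpha_0\,dN+\beta\,\overline{dN}$ with $|\alpha_0|\le t|\beta|$. Take a point $q$ of multiplicity $m$ in $R$, and let $Y$ be the complex conjugate of the projection of $X_1-X_2$ to $T_{N(q)}S^2$. The map $Y$ is continuous at $q$, quasiregular in a punctured neighborhood, and non-constant. So it is quasiregular near $q$, and locally injective in a smaller punctured neighborhood.

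This punctured neighborhood contains no zeros of $\beta$. Indeed, at such a zero $\operatorname{wind}\beta<0$ by \eqref{eq-wind}, and then $Y$ is not locally injective by Lemma~\ref{l-local}. Now apply Lemma~\ref{l-local} at $q$. Since $Y$ is bounded, $\operatorname{wind}\beta\le m$. By \eqref{eq-wind}, the winding number of $Q-1$ around $q$ is nonnegative.

\emph{The count.} Thus $Q-1$ has finitely many zeros. Indent $\partial\mathbb D$ by small semicircles around the boundary zeros. By the above, the variation of $\arg(Q-1)$ along the resulting contour is nonnegative. On the other hand, $Q=e^{i\varphi}$ on $\partial\mathbb D$ with a single-valued $\varphi$, so that $Q-1=2i\sin(\varphi/2)e^{i\varphi/2}$. Hence the total contribution of the arcs of $\partial\mathbb D$ tends to $0$ as the semicircles shrink. The contribution of a semicircle around a zero of order $\ell$ tends to $-\pi\ell$. There is at least one such zero, at the point $1$. This is a contradiction.
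\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-disc}]
By Lemmas~\ref{l-linear} and~\ref{l-fixed}, the map $\mu\mapsto\mu_{\Phi_\mu}$ has a fixed point. Existence and uniqueness now follow from Theorem~\ref{thm-rep} and Lemma~\ref{l-unique}.

Let the data and $f$ converge, and let $\Psi_i$ be the solutions. Along a subsequence, $\mu_{\Psi_i}\to\mu$. By Lemma~\ref{l-linear}, $\Psi_i\to\Phi_\mu$ uniformly. Then $\mu_{\Psi_i}\to\mu_{\Phi_\mu}$ almost everywhere, so $\Phi_\mu$ is the solution for the limit data. By uniqueness, the whole sequence converges to it. Hence the shape operators converge uniformly, and the surfaces $X_i$ converge outside any neighborhood of $R$. A small disc around a point of $R$ is mapped into the convex hull of the image of its boundary. So the convergence of $X_i$ is uniform on $\oD$.
\end{proof}

\section{Complete surfaces}\label{sec-complete}

We come to the main result.

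\begin{theorem}\label{thm-complete}
Let $\Sigma$ be a compact Riemann surface and $E\subset\Sigma$ a nonempty finite set. For every $f$ satisfying \eqref{eq-f}, there is a proper, hence complete, $f$-surface $X\colon\Sigma\setminus E\to\R^3$ whose Gauss map extends to a holomorphic map $\Sigma\to S^2$. In particular, it has finite total curvature.

Moreover, identify $\oD$ with any closed coordinate disc $D\subset\Sigma\setminus E$, and let $X_0$ be any $f$-surface from Theorem~\ref{thm-disc}. Then there is a sequence of such complete surfaces converging to $X_0$ on $D$.
\end{theorem}

The plan is as follows. For a fixed Gauss map, the zeros of $\Psi$ are prescribed, so there is no freedom to close the periods. We gain it by adding many poles with small residues to the Gauss map. Seen from a distance, each of them acts on $\Psi$ as a double pole. For each fixed $\mu$, we place these poles so that $\Psi$ is close to a given model along a system of loops. Then we find $\mu$ and the model together as a fixed point.

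\subsection{Notation}

Let $g$ be the genus of $\Sigma$, let $E=\{q_1,\dots,q_n\}$, and let $o\in\partial D$ correspond to $1$. We use two classical approximation theorems. Let $S\subset\Sigma\setminus E$ be compact and let each component of $\Sigma\setminus S$ meet $E$. Then any continuous function on $S$, holomorphic in the interior, is a uniform limit of functions holomorphic on $\Sigma\setminus E$ \cite{Bishop}. The latter can be taken meromorphic on $\Sigma$ \cite{Royden}.

Write the Gauss map of $X_0$ as a quotient of holomorphic functions without common zeros, and approximate both on a slightly larger disc. We get holomorphic maps $N\colon\Sigma\to S^2$ converging to it near $D$. Adding a small function with a pole of high order, we make the degree $d$ of $N$ at least $2g+n$. By the continuity in Theorem~\ref{thm-disc}, we may assume that the Gauss map of $X_0$ is $N$ itself. Choose integers $\nu_j\ge2$ with the sum $2d-2g+2$. By the Riemann--Hurwitz formula, the divisor
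$$B=R+\textstyle\sum_j\nu_jq_j$$
has degree $4d$.

Let $c_0$ be the loop $\partial D$ starting at $o$. Choose simple regular loops $c_1,\dots,c_J\colon[0,1]\to\Sigma$ starting at $o$, where $J=2g+n-1$. They avoid $E$ and $R$, and they meet each other and $D$ only at $o$. The first $2g$ of them form a basis of $H_1(\Sigma)$, and the others bound discs around $q_2,\dots,q_n$. Together they generate $H_1(\Sigma\setminus E)$, and each component of the complement of $S=D\cup c_1\cup\dots\cup c_J$ contains one point of $E$.

Choose a stereographic coordinate on $S^2$ such that $N\ne\infty$ on the loops and on $E$. Let $U_j$ be small disjoint closed coordinate discs centered at $q_j$, missing $S$ and the poles of $N$. Along the loops we write $\Psi=\psi\epsilon^2$, where $\epsilon$ is the unit vector in the real direction of the stereographic coordinate. Let $e^{w_o}$ be the value of $\psi$ at $o$ for the surface $X_0$.

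Let $N'\colon\Sigma\to S^2$ be holomorphic and close to $N$ near the loops, and let $B'$ be a divisor of degree $4\deg N'$ missing the loops. Denote by $\Psi(\mu,N',B')$ the multivalued section from Section~\ref{sec-prelim}, normalized by $\psi(o)=e^{w_o}$. Its \emph{trace} is the tuple $w=(w_0,\dots,w_J)$, where $w_j\colon[0,1]\to\C$ is the continuation of $\log\psi$ along $c_j$ with $w_j(0)=w_o$. We compare traces in the uniform norm.

For a continuous function $w_j$, let $V_j[w_j](s)\in\R^3$ be the value on $\dot c_j(s)$ of the form $\Theta$ in \eqref{eq-rep}, computed with $N'$ and $\psi=e^{w_j(s)}$. The \emph{periods} of a tuple $w$ are
$$\Pi(w,N')=\Big(\Big(\int_0^1V_j[w_j]\,ds\Big)_{1\le j\le J},\ \big(\Im(w_j(1)-w_j(0))\big)_{1\le j\le 2g}\Big)\in\R^{3J+2g}.$$
If the periods of the trace vanish, then the section is single-valued and $\Theta$ has zero integral over each of $c_1,\dots,c_J$. Let $\Xi$ be the closed unit ball in $\R^{3J+2g}$.

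\subsection{The model and its approximation}

\begin{lemma}\label{l-model}
There is a tuple $w^*=w^*(\mu,\xi)$, depending continuously on $(\mu,\xi)\in\cB\times\Xi$, with $w_j^*(0)=w_o$ and the following properties:
\begin{itemize}
\item[(i)] $w_0^*$ is the trace along $c_0$ of the section $\Phi_\mu$ of Lemma~\ref{l-linear} for the data of $X_0$;
\item[(ii)] $\Pi(w^*,N)=\xi$;
\item[(iii)] the increment $w_j^*(1)-w_j^*(0)$ is imaginary for $1\le j\le2g$, and is the same as in the trace of $\Psi(\mu,N,B)$ for $j>2g$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $w_0^*$ by (i), and fix $j\ge1$. If $j>2g$, then $c_j$ bounds a disc. So the increment in (iii) is a multiple of $2\pi i$ determined by the points of $B$ and the poles of $N$ in that disc. It does not depend on $\mu$. Call it $I_j$, and put $I_j=0$ for $j\le 2g$.

For a fixed $s$ and a fixed $|\psi|$, the quotient $V_j/dN(\dot c_j)$ runs once over the circle in $\C$ with the diameter $[r_2,r_1]$. These circles are nested and fill $\C\setminus\{0\}$. Hence $w_j(s)\mapsto V_j$ is the universal covering of the punctured plane $N(c_j(s))^\perp\setminus\{0\}$. The plane varies with $s$. Take two values of $s$ with different planes, and three points near each of them. At these six points we can prescribe vectors $V_j$ that positively span $\R^3$. Choose a continuous function $w$ with these values of $V_j[w]$ and with $w(0)=w_o$, $w(1)=w_o+I_j$. Choose bump functions $\varphi_1,\dots,\varphi_6\ge0$ supported near the six points, so that the vectors $a_l=\int\varphi_lV_j[w]\,ds$ still positively span $\R^3$. Any vector is then equal to $\sum t_la_l$ with coefficients $t_l\ge0$ depending continuously on the vector.

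Let $v_j\in\R^3$ and $\chi_j\in\R$ be the components of $\xi$ corresponding to $c_j$, with $\chi_j=0$ for $j>2g$. Let $\varphi_0$ be a continuous real function with $\varphi_0(1)=1$, supported to the right of all the bumps. Put $V=V_j[w+i\chi_j\varphi_0]$. Choose $t_l\ge0$ continuously so that $\sum t_la_l=v_j-\int V\,ds$. Then $(1+\sum t_l\varphi_l)V$ has the integral $v_j$. Let $w_j^*$ be its lift starting at $w_o$. The lift ends at $w_o+I_j+i\chi_j$, as we see by shrinking the $t_l$ to zero.
\end{proof}

\begin{lemma}\label{l-approx}
For each $\delta>0$, there are integers $\nu_j'\ge2$ and holomorphic maps $N_{\mu,\xi}\colon\Sigma\to S^2$, depending continuously on $(\mu,\xi)\in\cB\times\Xi$, with the following properties. They are $\delta$-close to $N$ in a fixed neighborhood of $S$. If $R_{\mu,\xi}$ is the ramification divisor of $N_{\mu,\xi}$, then the divisor $R_{\mu,\xi}+\sum\nu_j'q_j$ has degree $4\deg N_{\mu,\xi}$, and the trace of
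$$\Psi_{\mu,\xi}=\Psi\big(\mu,\ N_{\mu,\xi},\ R_{\mu,\xi}+\textstyle\sum_j\nu'_jq_j\big)$$
is $\delta$-close to $w^*(\mu,\xi)$.
\end{lemma}

\begin{proof}
We use the standard Lemmas~\ref{l-cousin} and~\ref{l-measures} from Appendix~\ref{sec-appendix}. Let $z_j$ be the normalized $\mu$-holomorphic coordinate on $U_j$. We make three approximations, each with an error less than $\delta/3$.

\emph{Step 1: essential singularities at the ends.} Let $P=(P_1,\dots,P_n)$ be a tuple of polynomials without constant terms. Denote by $F_{\mu,P}$ the multivalued $\mu$-meromorphic function that has single-valued real part, has the principal part $P_j(1/z_j)$ at each $q_j$ and no other poles, and vanishes at $o$. It is real-linear in $P$. By Lemma~\ref{l-cousin}, its continuations along the loops depend continuously on $\mu$.

Let $T(\mu,\xi)$ be $w^*(\mu,\xi)$ minus the trace of $\Psi(\mu,N,B)$. By Lemma~\ref{l-measures}, it is continuous in $(\mu,\xi)$. Fix $(\mu,\xi)$. By (i), the component $T_0$ extends to $D$ as the $\mu$-holomorphic function $\log(\Phi_\mu/\Psi(\mu,N,B))$. By (iii), the increments of $T_j$ are imaginary for $1\le j\le2g$ and zero for $j>2g$. Each class in $H^1(\Sigma,\C)$ is represented by a $\mu$-meromorphic differential with its only pole at $q_1$. So there is an abelian integral $F_1$ with $F_1(o)=0$ and the same increments as $T$. Then $T-F_1$ is a single-valued continuous function on $S$, which is $\mu$-holomorphic in the interior. Approximate it by a $\mu$-meromorphic function with poles in $E$, vanishing at $o$, and add $F_1$ back. We get a tuple $P$ such that $F_{\mu,P}$ is $\delta/3$-close to $T(\mu,\xi)$ along the loops.

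The same $P$ works in a neighborhood of $(\mu,\xi)$, and the error is a convex function of $P$. A finite partition of unity on the compact space $\cB\times\Xi$ gives a continuous choice $P=P(\mu,\xi)$. The degrees of all the polynomials are at most some $l\ge1$, and their coefficients are bounded.

\emph{Step 2: poles of even order.} For a large integer $s$, let $A_j$ be the zero divisor of the monic polynomial $z_j^{\,l}\big(1-P_j(1/z_j)/(2s)\big)$. It has degree $l$ and depends continuously on $(\mu,\xi)$. As $s\to\infty$, it shrinks to $q_j$ uniformly in $(\mu,\xi)$. Put
$$A=s\textstyle\sum_jA_j,\qquad B'=B-2A+2sl\sum_jq_j .$$
In $U_j$, the divisor $B'-B$ is that of the function $\big(1-P_j(1/z_j)/(2s)\big)^{-2s}$. The logarithm of this function tends to $P_j(1/z_j)$ uniformly outside any neighborhood of $q_j$. Apply Lemma~\ref{l-cousin} to the logarithm of the modulus of $\Psi(\mu,N,B')/\Psi(\mu,N,B)$. It follows that the logarithm of this quotient tends to $F_{\mu,P}$ along the loops. The convergence is uniform in $(\mu,\xi)$, since the lemma allows any convergent sequence of parameters. Fix $s$ such that the error is less than $\delta/3$ and $A$ stays in a compact subset of the interior of $\bigcup U_j$.

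\emph{Step 3: changing the Gauss map.} Regard $N$ as a meromorphic function. Let $W_j$ be the monic polynomial in the fixed holomorphic coordinate on $U_j$ with zero divisor $sA_j$. Since $d>2g-2$, there is a meromorphic function $H$ on $\Sigma$ such that each $H-1/W_j$ is holomorphic in $U_j$, and the other poles of $H$ are bounded by the polar divisor of $N$. This is a solvable linear Cousin problem with a finite-dimensional kernel, so $H$ can be chosen to depend continuously on $A$. Put
$$N'=N+\eta H,\qquad \nu_j'=\nu_j+2sl,\qquad B''=R'+\textstyle\sum_j\nu'_jq_j,$$
where $R'$ is the ramification divisor of $N'$. For all small $\eta>0$, independently of $(\mu,\xi)$, the polar divisor of $N'$ is that of $N$ plus $A$. Thus $N'$ has degree $d+sln$ and depends continuously on $(\mu,\xi)$ as a map to $S^2$. By the Riemann--Hurwitz formula, $\deg B''=4\deg N'$.

Now let $\eta\to0$ along a convergent sequence of parameters $(\mu,\xi)$, and let $A$ denote the limit divisor. Outside $A$, the maps $N'$ converge to $N$ locally uniformly. Consider a small disc around a point of multiplicity $e$ in $A$. There $N'$ has $e$ poles, and it is close to $N$ near the boundary. By the argument principle, $N'$ has $2e$ more ramification points in this disc than $N$ does, and it covers $4\pi e+o(1)$ more area. Hence, in the sense of measures,
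$$R'\to R+2A,\qquad N'^*dA\to N^*dA+4\pi A .$$
It follows that $2\pi B''-2N'^*dA\to2\pi B'-2N^*dA$. By Lemma~\ref{l-measures}, the traces of $\Psi(\mu,N',B'')$ and $\Psi(\mu,N,B')$ have the same limit. Since $\cB\times\Xi$ is compact, they are $\delta/3$-close for all $(\mu,\xi)$ once $\eta$ is small enough. Take $N_{\mu,\xi}=N'$ for such an $\eta$.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{thm-complete}]
Let $\Pi_{\mu,\xi}$ be the periods of the trace of $\Psi_{\mu,\xi}$, computed with $N_{\mu,\xi}$. The models $w^*$ form a compact set and have the periods $\xi$. Hence $|\Pi_{\mu,\xi}-\xi|\le1$ for all $(\mu,\xi)$ if $\delta$ is small enough.

Fix a simply connected open set of full measure in $\Sigma$ containing $o$, and take the normalized branch of $\Psi_{\mu,\xi}$ on it. Consider the map
$$(\mu,\xi)\mapsto\big(\mu_{\Psi_{\mu,\xi}},\ \xi-\Pi_{\mu,\xi}\big)$$
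of $\cB\times\Xi$ to itself, where \eqref{eq-rep} is computed with $N_{\mu,\xi}$. By Lemma~\ref{l-measures}, it satisfies the assumptions of Lemma~\ref{l-fixed}. At a fixed point we have $\Pi_{\mu,\xi}=0$. So $\Psi=\Psi_{\mu,\xi}$ is single-valued, and it is $f$-holomorphic because $\mu=\mu_\Psi$.

On $\Sigma\setminus E$, the zero divisor of $\Psi$ is the ramification divisor of $N_{\mu,\xi}$. By Theorem~\ref{thm-rep}, the form $\Theta_\Psi$ is locally exact there. Its integrals over the generators $c_1,\dots,c_J$ of $H_1(\Sigma\setminus E)$ vanish. Thus $X=\int\Theta_\Psi$ is a single-valued $f$-surface. Since $\nu_j'\ge2$, it is proper by Lemma~\ref{l-end}. Its total curvature is $-4\pi\deg N_{\mu,\xi}$.

Finally, let $\delta\to0$, and denote the resulting objects by $\mu_i,N_i,\Psi_i,X_i$. Along a subsequence, $\mu_i\to\mu$. Let $\Phi_i$ be the section of Lemma~\ref{l-linear} for $\mu_i$ and $N_i$, with the same boundary modulus and the same value of $\psi$ at $o$ as for $X_0$. Then $\Phi_i\to\Phi_\mu$ uniformly on $D$. The function $\Psi_i/\Phi_i$ is $\mu_i$-holomorphic in $D$. By (i) in Lemma~\ref{l-model}, it tends to $1$ uniformly on $\partial D$, hence on $D$. So $\Psi_i\to\Phi_\mu$ uniformly on $D$. Passing to the limit in $\mu_i=\mu_{\Psi_i}$, we get $\mu=\mu_{\Phi_\mu}$ on $D$. By Lemma~\ref{l-unique}, $\Phi_\mu$ is the section of $X_0$. As at the end of the proof of Theorem~\ref{thm-disc}, suitable translates of $X_i$ converge to $X_0$ on $D$.
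\end{proof}

Let us comment on the geometry of these surfaces. By Lemma~\ref{l-local}, the end $q_j$ covers a neighborhood of infinity in its limit tangent plane $\nu_j'-1$ times. So the ends resemble those of higher Enneper surfaces and are not embedded. The equality $\deg L=4\deg N$ becomes the Jorge--Meeks formula $2\deg N=2g-2+\sum\nu'_j$.

\section{Triply periodic surfaces}\label{sec-periodic}

Let us now construct embedded examples. Recall the structure of the Schwarz P surface \cite{Karcher}. It is generated from a quadrilateral patch by the reflections in the faces of the tetrahedron $\Delta=\{0\le z\le y\le x\le1\}$. Its quotient by the cubic translation lattice is a Riemann surface $\Sigma$ of genus $3$. A group of order $48$, generated by the reflections, acts simply transitively on the copies of the patch $T$ in $\Sigma$. The Gauss map $N$ takes $T$ homeomorphically onto the spherical quadrilateral $0\le N_x,N_z\le N_y$. Denote by $p_1,\dots,p_4$ the vertices of $T$ with the normals parallel to $(1,1,1)$, $(1,1,0)$, $(0,1,0)$, $(0,1,1)$. The only flat point in $T$ is $p_1$, and the angles at the other vertices are right.

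\begin{theorem}\label{thm-periodic}
For every $f$ satisfying \eqref{eq-f}, there is a properly embedded triply periodic $f$-surface. It is invariant under the reflections in the faces of a tetrahedron homothetic to $\Delta$. Its quotient by the translation lattice is $\Sigma$, with the Gauss map $N$.
\end{theorem}

\begin{proof}
Let $\Psi_0$ be the section \eqref{eq-psi} of the minimal surface. The reflections act antilinearly on $L$ and preserve $\Psi_0$. Take a symmetric $\mu\in\cB$. Let $\Psi$ be the multivalued $\mu$-holomorphic section with divisor $R$ and $\Psi(p_3)=\Psi_0(p_3)$, and consider its branch near $T$.

The mirror image of $\Psi$ in a side of $T$ has the same divisor. So it differs from $\Psi$ by a constant factor, which must have modulus $1$. Hence $\Psi/\Psi_0$ has constant argument along this side. The set $\partial T\setminus\{p_1\}$ is connected, so $\Psi/\Psi_0>0$ on all four sides. Therefore $\Psi$ coincides with its mirror images, and it is single-valued and symmetric on $\Sigma$. Then $\mu_\Psi$ is symmetric as well. By Lemmas~\ref{l-measures} and~\ref{l-fixed}, there is a symmetric $f$-holomorphic section $\Psi$ with divisor $R$ and with $\Psi/\Psi_0>0$ on $\partial T\setminus\{p_1\}$.

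Let $X=\int\Theta_\Psi$ near $T$. By symmetry, each side of $X(T)$ lies in a plane parallel to the corresponding face of $\Delta$, and $X$ continues across the side by reflection in this plane. The sides are alternately tangent to $e_1$ and $e_2$. Replacing $\Psi_0$ with $-\Psi_0$ if necessary, we assume that $p_1p_2$ is tangent to $e_1$. Then $dX$ is a positive multiple of $dN$ along $p_1p_2$ and $p_3p_4$, and a negative one along the other two sides. We get the following table, where $0\le s\le1$ and the vectors are given up to positive factors.
$$\begin{array}{c|c|c|c}
\text{side}&\text{normal}&\text{direction of }dX&\text{constant function}\\\hline
p_1p_2&(1,1,s)&(s,s,-2)&x-y\\
p_2p_3&(s,1,0)&(1,-s,0)&z\\
p_3p_4&(0,1,s)&(0,-s,1)&-x\\
p_4p_1&(s,1,1)&(-2,s,s)&y-z
\end{array}$$
Follow any function from the last column around the boundary, starting at its own side. It is first constant, then strictly increasing, and then strictly decreasing. So its minimum on $X(\partial T)$ is attained exactly on its own side. The curvature is negative in the interior of $T$, so the same is true for $X(T)$. The four functions sum to zero. Thus their minimum levels bound a tetrahedron $\Delta'$ homothetic to $\Delta$. It contains $X(T)$, and each face meets $X(T)$ exactly in the corresponding side.

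Let us show that $X$ is injective on $T$. Since $N_y>0$, the projection to the $xz$-plane is a local homeomorphism, and it suffices to check injectivity on $\partial T$. Each side projects injectively. The sides $p_2p_3$ and $p_3p_4$ lie where $z$ is minimal and $x$ is maximal respectively, so their projections meet the other ones only at the common vertices. The remaining two sides start from the projection of $X(p_1)$ in the directions $(s,-2)$ and $(2,-s)$. They stay in two cones that meet only at the apex. So the projection is injective.

The reflections of $\Delta'$ tile the space, and the copies of $X(T)$ fit together just as the patches of the P surface do. Their union is the required surface.
\end{proof}

\section{Open problems}

The surfaces of Theorem~\ref{thm-complete} have ends of high multiplicity. It remains open for which ratios $a$ there are complete \emph{embedded} CRPC surfaces of finite total curvature and positive genus. The Costa surface is the first case to consider.

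Our deformation and approximation results concern discs. It is natural to expect them for compact surfaces of any topology, as in the minimal case \cite{Lopez}. This would also give complete examples of any infinite topological type. For the design of gridshells, one would also like a deformation that preserves a given finite mesh of asymptotic curves, in addition to the singularities of the net.

\appendix
\section{Dependence on the complex structure}\label{sec-appendix}

We prove two standard lemmas in the form used above. Here $\Sigma$ is compact and $\mu_i\to\mu$ in $\cB$. Since the normalized coordinates converge, a locally bounded sequence of $\mu_i$-harmonic functions has a subsequence converging locally uniformly to a $\mu$-harmonic function. If $\mu_i$-harmonic functions converge locally uniformly on a disc, then so do their conjugates normalized at a point.

\begin{lemma}\label{l-cousin}
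Let $U$ be a finite union of disjoint closed coordinate discs. Let $s_i$ be functions near $U$, possibly with singularities inside, that are $\mu_i$-harmonic and converge uniformly in a fixed neighborhood of $\partial U$. Let $v_i$ be $\mu_i$-harmonic outside $U$ and in that neighborhood, and let $v_i-s_i$ be $\mu_i$-harmonic in $U$. Then, after adding constants, $v_i$ converge uniformly outside $U$ and $v_i-s_i$ converge uniformly in $U$. The limits solve the same problem for $\mu$ and $\lim s_i$.
\end{lemma}

\begin{proof}
Add constants so that $\max_{\partial U}v_i=-\min_{\partial U}v_i=C_i$. By the maximum principle, $|v_i|\le C_i$ outside $U$ and $|v_i-s_i|\le C_i+O(1)$ in $U$. Suppose that $C_i\to\infty$ along a subsequence. Then the functions $v_i/C_i$ outside $U$ and $(v_i-s_i)/C_i$ in $U$ subconverge to a non-constant $\mu$-harmonic function on $\Sigma$, which is impossible. So the sequence $C_i$ is bounded. Each subsequential limit solves the limit problem, whose solution is unique up to a constant.
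\end{proof}

\begin{lemma}\label{l-measures}
Let $N_i,N\colon\Sigma\to S^2$ be non-constant holomorphic maps, and let $B_i,B$ be divisors of degrees $4\deg N_i$ and $4\deg N$. Let $Z$ be a finite set containing $B$ and all accumulation points of $B_i$, such that $N_i\to N$ locally uniformly outside $Z$. Assume that the measures $\sigma_i=2\pi B_i-2N_i^*dA$ have bounded total variation and converge weakly to $2\pi B-2N^*dA$. Let $\Psi_i,\Psi$ be the multivalued sections for $(\mu_i,N_i,B_i)$ and $(\mu,N,B)$, normalized so that they converge at one point outside $Z$. Then the corresponding branches converge locally uniformly outside $Z$.
\end{lemma}

\begin{proof}
Take distinct points $x,x'\notin Z$ and a sequence $x_i\to x$. Let $G_i$ solve $d*dG_i=\delta_{x_i}-\delta_{x'}$ for $\mu_i$. By \eqref{eq-poisson} and Green's identity,
$$\log|\Psi_i(x_i)|-\log|\Psi_i(x')|=\int G_i\,d\sigma_i .$$
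By Lemma~\ref{l-cousin}, after adding constants, $G_i$ converge locally uniformly outside $\{x,x'\}$. Near these points, $G_i$ differs by a bounded amount from $\pm\frac1{2\pi}\log$ of the distance to the pole in the normalized coordinate. These logarithms are uniformly integrable by the H\"older bounds, and $\sigma_i$ have uniformly bounded densities there. So the integrals converge to the one for $\Psi$. Hence $|\Psi_i|\to|\Psi|$ locally uniformly outside $Z$.

On a disc missing $Z$, write $\Psi_i$ in the form \eqref{eq-frame}. The functions $h_i$ converge uniformly. Thus the harmonic functions $\log|F_i|$ converge, and so do the functions $\log F_i$ up to imaginary constants. The constants are determined by continuation from the point of normalization.
\end{proof}

\end{document}
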